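\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\KK{{\mathcal K}}
\def\bKK{{\bar{\mathcal K}}}
\def\is#1#2{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\title{No return to convexity beyond log--concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which uniform measures on convex bodies arise from an arbitrary class of probability measures by products, affine maps and weak limits. Wojtaszczyk proved that for log--concave classes products create no new irreducible body. We remove every assumption on the class when the body is symmetric and has positive affine surface area. We show that arbitrary $d$--dimensional measures generate no symmetric bodies except products of bodies of dimension at most $d$. For general bodies we replace log--concavity by square integrability of densities. We also answer Wojtaszczyk's question on $\ell_p$ balls.
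\end{abstract}

\section{Introduction and notation}

Many inequalities of asymptotic convex geometry are stable under products, linear images and weak limits of measures. One could therefore try to verify such an inequality on a small class $\KK$, and then look for new convex bodies in the closure of $\KK$. Answering a question of Paouris, Wojtaszczyk \cite{W} showed that this fails when $\KK$ consists of log--concave measures: a uniform measure on a convex body which lies in the closure is a product of limits of linear images of members of $\KK$. In particular, one--dimensional log--concave measures lead only to parallelotopes.

The measures met on the way, however, need not be log--concave, and without that assumption new things happen. A two--point measure generates the uniform measure on an interval, by binary expansion. Separating the odd digits from the even ones writes this uniform measure as a convolution of two singular measures. The proof in \cite{W} rests on a Lipschitz estimate for convolutions of log--concave densities, which says nothing about such examples. So it is conceivable that one could return to convex bodies through discrete or fractal measures.

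Our main result, Theorem \ref{main}, closes this route in three situations. Let $L$ be a convex body of dimension at least two which is not a product, and suppose that its uniform measure lies in the closure of $\KK$. We show that this measure is already a limit of affine images of single members of $\KK$ in each of the following cases.
\begin{itemize}
\item $L$ is symmetric and has positive affine surface area, for instance a $C^2$ boundary. Here $\KK$ is \emph{completely arbitrary}.
\item $L$ is any symmetric body, and no compactly supported full--dimensional limit of affine images of members of $\KK$ is singular. It follows that arbitrary $d$--dimensional measures generate no such $L$ of dimension greater than $d$.
\item $L$ is any body, and each compactly supported limit of such images has a square integrable density on its affine hull or lives on a line. This covers all of Borell's convex measures together with all one--dimensional measures, and it contains the theorem of \cite{W}.
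\end{itemize}
As an application we determine the bodies generated by the $\ell_p$ balls, a problem posed at the end of \cite{W}. We do not settle the case of an arbitrary body and an arbitrary class; what remains is described in Section \ref{appl}.

The underlying question is how a uniform measure can be written as a convolution. Lewis \cite{Lewis} answered it for an interval, and Gabardo and Lai \cite{GL} studied the cube. Kudina \cite{Kudina} used rotational symmetry to prove that the uniform measure on the Euclidean ball in $\R^n$, $n\ge3$, has no non--trivial factorization. Proposition \ref{curved} extends this to all symmetric bodies of positive affine surface area, for all $n\geq2$. Proposition \ref{symm} is a continuous analogue of the palindromic case of the unfair $0$--$1$ polynomial conjecture, which goes back to Krasner and Ranulac \cite{KR}; see \cite{Has}. We also use the fact that reflecting one factor of a convolution preserves its $L^2$ norm, a device employed for polynomials by Ljunggren \cite{Lj}.

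\subsection{Definitions and notation}

A \emph{class} is a non--empty collection of Borel probability measures on Euclidean spaces. We write $\bKK$ for the smallest class which contains $\KK$ and is closed under products, affine maps and weak limits. We write $\KK^*$ for the class of weak limits of affine images of members of $\KK$. Unlike \cite{W} we allow translations, so our conclusions hold up to translation.

For a convex body $K$ we denote its volume by $|K|$ and its uniform probability measure by $U_K$. It is \emph{symmetric} if it has a centre of symmetry. It is \emph{reducible} if it is the Minkowski sum of two convex sets of positive dimension lying in complementary subspaces. Every $K$ is a direct sum of irreducible bodies $L_1,\dots,L_m$, which we call its \emph{summands}. In suitable linear coordinates $U_K=U_{L_1}\otimes\dots\otimes U_{L_m}$.

The support function of a compact convex set $A$ is $h_A$, and $A^u$ is its face with outer normal $u$. On $\partial K$ we write $dp$ for the surface measure and $N(p)$ for the outer unit normal, which is unique almost everywhere. The image of $dp$ under $N$ is the surface area measure $S_K$. We call $K$ \emph{curved} if $S_K$ is not singular with respect to the Lebesgue measure of the sphere.

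If $U_K=\mu*\nu$ with $\mu,\nu$ probability measures, we call $\mu$ and $\nu$ \emph{factors} of $U_K$. Dirac masses are called \emph{trivial}. In this situation $X$ and $Y$ denote independent vectors with laws $\mu$ and $\nu$, and $Z=X+Y$. The convex hulls of the supports are $A$ and $B$, so that $A+B=K$. The linear subspace parallel to the affine hull of $A$ is $E(\mu)$. A measure is \emph{tame} if it has a square integrable density on the affine hull of its support.

Finally, $\hat\mu(\xi)=\int e^{i\is\xi x}d\mu(x)$, the reflection of $\nu$ in the origin is $\check\nu$, and $x\wedge y$ is the matrix $xy^T-yx^T$.

\section{Convolution does not help}

This section leads up to Theorem \ref{main}. We first study the factors of $U_K$, and return to closed classes in Section \ref{closed}.

\subsection{Preliminaries}

We use the following classical results; see \cite{LO,Par} for the first and \cite{Sch,Hug} for the second.

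\begin{fact}\label{prob}
\begin{enumerate}
\item[(i)] If $\mu_k*\nu_k$ is a tight sequence, there are vectors $a_k$ such that $\mu_k*\delta_{a_k}$ and $\nu_k*\delta_{-a_k}$ are tight.
\item[(ii)] (Khinchin) A weak limit of translated row sums of an infinitesimal triangular array of independent vectors is infinitely divisible. An infinitely divisible law with compact support is trivial.
\item[(iii)] (Cram\'er) Convolution factors of a Gaussian measure are Gaussian, possibly degenerate.
\end{enumerate}
\end{fact}

\begin{fact}[Alexandrov]\label{alex}
At almost every $u$, a support function $h$ has a second order Taylor expansion, and its subgradients have the corresponding first order expansion. The absolutely continuous part of $S_K$ has density $\det (D^2h_K(u)|_{u^\perp})$.
\end{fact}

The affine surface area of $K$ is the integral of the power $n/(n+1)$ of this density, so $K$ is curved exactly when its affine surface area is positive. Bodies with $C^2$ boundary are curved, and so are the $\ell_p$ balls with $1<p<\infty$.

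The next two lemmas need no symmetry.

\begin{lem}\label{line}
If $K\subset\R^n$, $n\ge2$, and $U_K$ has a non--trivial factor supported on a line, then $K$ is reducible.
\end{lem}

\begin{proof}
Use coordinates $(y,t)\in\R^{n-1}\times\R$ in which the factor $\mu$ lives on the $t$--axis. The function $\zeta\mapsto\int e^{\zeta t}d\mu$ is entire of exponential type and is not of the form $e^{c\zeta}$. By Hadamard's theorem it has a zero $\zeta_0$, and $\zeta_0\neq0$. Hence $\int_Ke^{i\is\eta y+\zeta_0t}dy\,dt=0$ for all $\eta\in\R^{n-1}$.

Let $[\alpha(y),\beta(y)]$ be the chord of $K$ over $y$. We get $e^{\zeta_0(\beta(y)-\alpha(y))}=1$ for almost every $y$ in the projection of $K$. By continuity, $\beta-\alpha$ is constant in the interior of the projection. Since $\alpha$ is convex and $\beta$ is concave, both are affine, and $K$ is a prism.
\end{proof}

The following lemma takes the place of the Lipschitz estimate of \cite{W}. As there, the point is that a convolution is regular in any direction shared by two factors.

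\begin{lem}\label{tame}
If $U_K=\mu_1*\mu_2*\nu$ and $\mu_1,\mu_2$ are tame, then $E(\mu_1)\cap E(\mu_2)=\{0\}$.
\end{lem}

\begin{proof}
Suppose that a unit vector $e$ lies in both spaces. After translations, $\mu_j$ has a density $g_j(t,y)$, where $t$ is the coordinate along $e$ and $y\in E(\mu_j)\cap e^\perp$. Let $S=(K+se)\setminus K$. For small $s>0$,
$$(U_K*\delta_{se}-U_K)(S)=|S|/|K|\ge cs$$
with $c>0$ independent of $s$. On the other hand, $S$ meets each line parallel to $e$ in a set of length at most $s$. Apply $\|g*g'\|_\infty\le\|g\|_2\|g'\|_2$ on these lines and integrate over the remaining variables. This bounds the left side by
$$s\int\|g_1(\cdot-s,y)-g_1(\cdot,y)\|_2\,dy\int\|g_2(\cdot,y)\|_2\,dy .$$
The $g_j$ are square integrable and have bounded supports, so this is $o(s)$, a contradiction.
\end{proof}

\subsection{Symmetry of the factors}

In Sections 2.2--2.4 we assume that $K=-K\subset\R^n$ and $U_K=\mu*\nu$. We translate the factors so that $\E X=\E Y=0$, and for $z\in K$ we put
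$$f(z)=\E(X\mid Z=z).$$
Note that $f(z)\in A$ and $z-f(z)\in B$ for almost every $z\in K$.

\begin{prop}\label{symm}
The measures $\mu$ and $\nu$ are symmetric, and $X=f(Z)$ almost surely.
\end{prop}

\begin{proof}
Rescale so that $|K|=1$. Let $g(z)=z-f(z)$ and $q(z)=\E(\is XY\mid Z=z)$, and extend $f,g,q$ by zero outside $K$. These functions are bounded, and
$$\hat f=-i\hat\nu\nabla\hat\mu,\qquad \hat g=-i\hat\mu\nabla\hat\nu,\qquad \hat q=-\sum_j\partial_j\hat\mu\,\partial_j\hat\nu .$$
The function $F=\hat\mu\hat\nu=\hat\1_K$ is real and almost everywhere non--zero. So we may write
$$\nabla\hat\mu/\hat\mu=\alpha+i\beta,\qquad\nabla\hat\nu/\hat\nu=\gamma-i\beta$$
with real vector fields $\alpha,\beta,\gamma$. Their products with $F$ are square integrable, because $\hat f$ and $\hat g$ are. Taking real parts in Plancherel's formula gives
\begin{align*}
(2\pi)^n\int\is fg&=\int\big(\is\alpha\gamma-|\beta|^2\big)F^2,\\
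0=(2\pi)^n\E\is XY=(2\pi)^n\int q\1_K&=-\int\big(\is\alpha\gamma+|\beta|^2\big)F^2 .
\end{align*}
Adding these, we get $(2\pi)^n\int\is fg=-2\int|\beta|^2F^2\le0$. But
$$\int\is fg=\E\is XZ-\E|f(Z)|^2=\E|X-f(Z)|^2\ge0 .$$
Thus $X=f(Z)$ and $\beta=0$. The latter means that $\hat\mu$ and $\hat\nu$ are real near the origin. Being analytic, they are real everywhere.
\end{proof}

\subsection{The boundary invariant}

The next lemma says that on the boundary of $K$, on average over each face, $X$ is parallel to $Z$. Its starting point, identity (\ref{torque}), expresses the fact that the form $d\log\hat\mu$ is closed. An equation of this kind is used for factoring polynomials in \cite{Rup}.

\begin{lem}\label{boundary}
There is a bounded measurable map $a:\partial K\to\R^n$ such that $a(p)$ lies in the affine hull of $A^{N(p)}$ for almost every $p$, and
\begin{equation}\label{par}
\int_{\partial K}\chi(N(p))\,\Big(h_K(N(p))\,a(p)-h_A(N(p))\,p\Big)\,dp=0
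\end{equation}
for every bounded Borel function $\chi$ on the sphere.
\end{lem}

\begin{proof}
Let $(X',Y',Z')$ be an independent copy of $(X,Y,Z)$. We have
$$X\wedge(Z-Z')=-X\wedge X'+X\wedge(Y-Y').$$
The first term changes sign when $X$ and $X'$ are exchanged, and the second when $Y$ and $Y'$ are exchanged. Neither exchange affects $Z+Z'$. Hence $\E[X\wedge(Z-Z')\,\psi(Z+Z')]=0$ for every bounded $\psi$. Replace $Z'$ by $-Z'$, which has the same law, and condition on $(Z,Z')$. With $\psi^\sharp(v)=v\psi(v)$ we obtain
\begin{equation}\label{torque}
2\int_K f(z)\wedge z\;(\1_K*\psi)(z)\,dz=\int_Kf(z)\wedge(\1_K*\psi^\sharp)(z)\,dz .
\end{equation}

We now choose $\psi$ so that only the boundary contributes. Fix an even Schwartz function $b$ on $\R$ whose transform $\hat b$ is non--negative, not identically zero, and compactly supported in $\R\setminus\{0\}$. Put
$$R(t)=\int_{-t}^\infty b=\frac1{2\pi}\int\hat b(\lambda)\frac{\sin\lambda t}\lambda\,d\lambda .$$
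Then $R$ is a Schwartz function and $\int_0^\infty R=\frac1{2\pi}\int\hat b(\lambda)\lambda^{-2}d\lambda>0$. Normalize $b$ so that $\int_0^\infty R=1$.

Given a smooth even real function $\chi$ on the sphere, define $\psi$ by $\hat\psi(\xi)=\hat b(|\xi|)\chi(\xi/|\xi|)$. All moments of $\psi$ vanish, and its marginal in a direction $u$ is $\chi(u)b$. We apply (\ref{torque}) to $\psi_\eps=\eps^{-n}\psi(\cdot/\eps)$, in the coordinates
$$z=(1-\eps s)p,\qquad p\in\partial K,\quad 0<s<1/\eps .$$
Writing $N=N(p)$, we have $dz=\eps(1-\eps s)^{n-1}h_K(N)\,ds\,dp$. The distance from $z$ to $\partial K$ is at least $c\eps s$. Since $\psi$ and $\psi^\sharp$ have integral zero and decay rapidly,
$$|(\1_K*\psi_\eps)(z)|\le C(1+s)^{-2},\qquad|(\1_K*(\psi_\eps)^\sharp)(z)|\le C\eps(1+s)^{-2},$$
with constants independent of $\eps,s,p$. In particular the right side of (\ref{torque}) is $O(\eps^2)$. If the normal at $p$ is unique, then as $\eps\to0$,
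$$(\1_K*\psi_\eps)(z)\to\int_{\{\is vN>-sh_K(N)\}}\psi(v)\,dv=\chi(N)R(sh_K(N)).$$

Choose $\eps_k\to0$, independently of $\chi$, so that the functions $f((1-\eps_ks)p)$, extended by zero for $s\ge1/\eps_k$, converge weak$^*$ in $L^\infty(\partial K\times(0,\infty))$. Call the limit $\bar f(p,s)$. From $f(z)\in A$ and $z-f(z)\in B$ we get
$$0\le h_A(N)-\is{f(z)}N\le h_K(N)-\is zN=\eps sh_K(N).$$
Therefore $\bar f(p,s)\in A^{N(p)}$ almost everywhere. Define
$$a(p)=\int_0^\infty\bar f(p,s)R(sh_K(N))h_K(N)\,ds .$$
The weight has integral one, so $a(p)$ lies in the affine hull of $A^{N(p)}$. Divide (\ref{torque}) by $\eps_k$ and pass to the limit. The factor multiplying $f$ converges in $L^1(ds\,dp)$ by dominated convergence, so
$$\int_{\partial K}\chi(N(p))\;a(p)\wedge p\;dp=0 .$$

By Proposition \ref{symm} the map $f$ is odd, hence so is $a$, and $a(p)\wedge p$ is even. Thus the last identity also holds for odd $\chi$. It follows that the image of the matrix--valued measure $a(p)\wedge p\,dp$ under $N$ is zero. Since $(a(p)\wedge p)N=h_K(N)a(p)-h_A(N)p$, this gives (\ref{par}).
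\end{proof}

Our first use of the lemma rules out factors of lower dimension. The last step is the argument familiar from the equality case of subspace concentration for cone--volume measures \cite{BLYZ}.

\begin{prop}\label{degenerate}
If $\{0\}\ne E(\mu)\ne\R^n$, then $K$ is reducible.
\end{prop}

\begin{proof}
Let $E=E(\mu)$ and $k=\dim E^\perp$. Let $P$ be the orthogonal projection onto $E^\perp$, and put $D=PK$. The set $A$ is symmetric and spans $E$. So $Pa(p)=0$, and $h_A(u)>0$ exactly when $u\notin E^\perp$.

Apply $P$ to (\ref{par}), take $\chi(u)=u_j\1_{\{h_A(u)>\delta\}}/h_A(u)$, sum the $j$--th coordinates over $j$, and let $\delta\to0$. This gives
$$\int_{\{N(p)\notin E^\perp\}}\is{Pp}{N(p)}\,dp=0 .$$
Up to a null set, the rest of $\partial K$ is $\{p\in K:Pp\in\partial D\}$. Let $v(y)$ be the $(n-k)$--dimensional volume of $K_y=K\cap(y+E)$, and let $N_D$ be the normal of $D$ in $E^\perp$. The divergence theorem for the field $z\mapsto Pz$ now reads
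$$k|K|=\int_{\partial D}v(y)\is y{N_D(y)}\,dy .$$
On the other hand, integration in polar coordinates gives
$$k|K|=k\int_Dv=\int_{\partial D}\Big(\int_0^1kt^{k-1}v(ty)\,dt\Big)\is y{N_D(y)}\,dy .$$
By the Brunn--Minkowski inequality $v^{1/(n-k)}$ is concave on $D$. It is also even, so $v(ty)\ge v(y)$. Comparing the two formulas, we see that $v$ is constant in the interior of $D$.

For interior points $y,y'$ of $D$ there is thus equality in the Brunn--Minkowski inequality for the inclusion $\frac12(K_y+K_{y'})\subset K_{(y+y')/2}$. Hence all these sections are translates of $K_0$, and the centre $c(y)$ of $K_y$ is a linear function of $y$. So $K$ is the direct sum of $K_0$ and $c(D)$.
\end{proof}

\subsection{Curved bodies}

\begin{prop}\label{curved}
If $n\ge2$ and the symmetric body $K$ is curved, then $\mu$ or $\nu$ is trivial.
\end{prop}

\begin{proof}
Suppose that neither is trivial. We magnify the factorization near a boundary point to get a factorization of a paraboloid, and show that the latter cannot exist.

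\smallskip\noindent\emph{Step 1: the choice of a boundary point.}
Let $\Omega$ be the set of unit vectors $u$ at which $h_A$ and $h_B$ are twice differentiable in the sense of Fact \ref{alex}, and $D^2h_K(u)$ is positive definite on $u^\perp$. This set has positive Lebesgue measure, and its $S_K$--null subsets are Lebesgue null.

If $N(p)=u\in\Omega$, then $p=\nabla h_K(u)$ and $A^u=\{\nabla h_A(u)\}$. So (\ref{par}) shows that $h_K\nabla h_A=h_A\nabla h_K$ almost everywhere on $\Omega$. In other words, the $0$--homogeneous function $h_A/h_K$ has zero gradient almost everywhere on $\Omega$. Fix a point $u\in\Omega$ which belongs to this zero set and is a density point of it. The Hessian of $h_A/h_K$ then vanishes at $u$ too. With $r=h_A(u)/h_K(u)$ and $s=1-r$ we get
\begin{equation}\label{taylor}
h_A(u+w)=rh_K(u+w)+o(|w|^2),\qquad h_B(u+w)=sh_K(u+w)+o(|w|^2).
\end{equation}
If $r=0$, the symmetry of $A$ gives $A=A^u$, which is a single point. Thus $r>0$, and likewise $s>0$.

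\smallskip\noindent\emph{Step 2: passing to a paraboloid.}
Let $z_0=\nabla h_K(u)$. Choose linear coordinates $z=(x,t)\in\R^{n-1}\times\R$ with $t=-\is zu$ and
$$h_{K-z_0}(\xi,-1)=|\xi|^2/2+o(|\xi|^2).$$
Let $T_k(x,t)=(kx,k^2t)$, and put
$$K_k=T_k(K-z_0),\qquad A_k=T_k(A-rz_0),\qquad B_k=T_k(B-sz_0).$$
These sets contain $0$, and $A_k+B_k=K_k$. By (\ref{taylor}), their support functions at $(\xi,-1)$ tend to $c|\xi|^2/2$ with $c=1,r,s$ respectively. This is the support function of
$$\Pi_c=\{(x,t):t\ge|x|^2/(2c)\}.$$
The maximizers of $(\xi,-1)$ on $K_k$ tend to the boundary point $(\xi,|\xi|^2/2)$ of $\Pi_1$. It follows that $\1_{K_k}\to\1_{\Pi_1}$ almost everywhere. Moreover, all the sets $K_k,A_k,B_k$ lie in one region of the form $\{t\ge\max(0,|x|-C)\}$.

Transport $\mu$ and $\nu$ to $A_k$ and $B_k$ by the same maps. Multiply them by constants, obtaining measures $\mu_k,\nu_k$ with
$$\int e^{-t}d\mu_k=1,\qquad \mu_k*\nu_k=\1_{K_k}\,dz .$$
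Since $\check\nu=\nu$, the measure $\mu_k*\check\nu_k$ is a translate of $\1_{K_k}\,dz$.

The convolution of $e^{-t}\mu_k$ and $e^{-t}\nu_k$ is $e^{-t}\1_{K_k}$, which converges in $L^1$. Both measures live in the region above, where $t\ge0$ and $t$ controls $|x|$. So both sequences are tight, and they converge weakly along a subsequence. Call the limits $e^{-t}\mu_\infty$ and $e^{-t}\nu_\infty$. Then $\mu_\infty$ is supported in $\Pi_r$, $\nu_\infty$ is supported in $\Pi_s$, and
\begin{equation}\label{model}
\mu_\infty*\nu_\infty=\1_{\Pi_1}\,dz,\qquad \mu_\infty*\check\nu_\infty\le dz .
\end{equation}
The inequality follows by lower semicontinuity, testing against non--negative continuous functions of compact support.

\smallskip\noindent\emph{Step 3: the Laplace transforms.}
Let $G(\xi,\tau)=\int e^{\is\xi x-\tau t}d\mu_\infty$, and define $H$ from $\nu_\infty$ in the same way. For real $\xi$ and $\tau>0$,
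$$GH=F:=(2\pi)^{(n-1)/2}\,\tau^{-(n+1)/2}\,e^{|\xi|^2/(2\tau)} .$$
So $G$ and $H$ are finite, and they extend holomorphically to complex $\xi$ and $\mathrm{Re}\,\tau>0$. For fixed $\tau>0$, Cram\'er's theorem applies to the $x$--marginals of $e^{-\tau t}\mu_\infty$ and $e^{-\tau t}\nu_\infty$. It gives
$$\log G(\xi,\tau)=\tfrac12\is{Q_\tau\xi}\xi+\is{l_\tau}\xi+c_\tau,$$
and a similar formula for $H$.

On $\Pi_r$ we have $\is\xi x-\tau't\le r|\xi|^2/(2\tau')$ for every $\tau'>0$. Hence $G(\xi,\tau)\le G(0,\tau-\tau')e^{r|\xi|^2/(2\tau')}$ for $0<\tau'<\tau$, and so $Q_\tau\le(r/\tau)\mathrm{Id}$. The matrix belonging to $H$ is likewise at most $(s/\tau)\mathrm{Id}$. The two add up to $\mathrm{Id}/\tau$, so both bounds are equalities.

Next, for any $v\in\R^{n-1}$,
$$e^{\is{\tau l_\tau}v+c_\tau}=G(\tau v,\tau)e^{-r\tau|v|^2/2}=\int e^{-\tau(t-\is vx+r|v|^2/2)}\,d\mu_\infty .$$
The right side is non--increasing in $\tau$, because the expression in brackets is non--negative on $\Pi_r$. As $v$ is arbitrary, $\tau l_\tau$ is a constant vector $l$.

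Under the probability measure proportional to $e^{-\tau t}\mu_\infty$, the mean of $x$ is $l/\tau$. The mean of $t$ is at most $-\partial_\tau\log F(0,\tau)=(n+1)/(2\tau)$. Since $|x|^2\le2t$, we get $|l|^2/\tau^2\le(n+1)/\tau$. Letting $\tau\to0$ gives $l=0$. The same argument applies to $H$. By analytic continuation,
\begin{equation}\label{regr}
\partial_{\xi_1}G=r\,\frac{\xi_1}\tau\,G,\qquad\partial_{\xi_1}H=s\,\frac{\xi_1}\tau\,H
\end{equation}
throughout the complex domain.

\smallskip\noindent\emph{Step 4: the contradiction.}
By the inequality in (\ref{model}), composition with $(z,z')\mapsto z-z'$ is a contraction from $L^2(\R^n)$ to $L^2(\mu_\infty\otimes\nu_\infty)$. Let $J$ be its adjoint. If $\phi$ is also integrable, then $J\phi$ is the density of the image of $\phi\,d\mu_\infty d\nu_\infty$ under this map.

For real $\xi$ let $\phi_\xi(z,z')=e^{\is\xi{x+x'}-t-t'}$. Then
$$\widehat{J\phi_\xi}(\eta,\lambda)=G(\xi+i\eta,1-i\lambda)\,\overline{H(\xi+i\eta,1-i\lambda)} .$$
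This has the same modulus as $F(\xi+i\eta,1-i\lambda)$. By Plancherel's formula and (\ref{model}),
$$\|J\phi_\xi\|^2=\int_{\Pi_1}e^{2\is\xi x-2t}\,dz=\|\phi_\xi\|^2 .$$
The vectors whose norm is preserved by the contraction $J$ form the closed subspace $\ker(\mathrm{Id}-J^*J)$. This subspace therefore contains
$$\phi=\partial_{\xi_1}\phi_\xi\big|_{\xi=0}=(x_1+x_1')e^{-t-t'} .$$

Put $\omega=i\eta_1/(1-i\lambda)$, and evaluate $F,G,H$ at $(i\eta,1-i\lambda)$. By (\ref{regr}) we have $\widehat{J\phi}=(r\omega+s\bar\omega)G\bar H$. Thus
$$(2\pi)^n\|J\phi\|^2=\int|r\omega+s\bar\omega|^2|F|^2,\qquad
(2\pi)^n\|\phi\|^2=(2\pi)^n\int_{\Pi_1}x_1^2e^{-2t}=\int|\omega|^2|F|^2 .$$
But $\omega$ is not real when $\eta_1\ne0$, and $r,s>0$ with $r+s=1$. So $|r\omega+s\bar\omega|<|\omega|$ almost everywhere. Hence $\|J\phi\|<\|\phi\|$, a contradiction.
\end{proof}

\subsection{Closed classes}\label{closed}

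We need a way to split one factor off a member of $\bKK$. The first paragraph of the proof is the structural argument of \cite{W}.

\begin{prop}\label{extract}
Let $\rho\in\bKK$ be non--trivial and compactly supported. Then $\rho=\mu*\nu$, where $\mu\in\KK^*$ is non--trivial and $\nu\in\bKK$.
\end{prop}

\begin{proof}
Finite convolutions of affine images of members of $\KK$ belong to $\bKK$, and they form a class closed under products and affine maps. These two operations are weakly continuous, and weak convergence is metrizable. So $\bKK$ is the set of weak limits of such convolutions.

Write $\rho=\lim_k\mu_{k,1}*\dots*\mu_{k,m_k}$ accordingly, and let
$$\Delta(\mu)=\inf_a\int\min(|x-a|,1)\,d\mu(x).$$
This functional is weakly continuous, invariant under translations, and zero only on Dirac masses. If $\max_i\Delta(\mu_{k,i})\to0$, then after translations the array is infinitesimal, and $\rho$ is trivial by Fact \ref{prob}(ii).

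So, after passing to a subsequence and renumbering, $\Delta(\mu_{k,1})\ge c>0$. Let $\nu_k$ be the convolution of the other terms of the $k$--th row. By Fact \ref{prob}(i), opposite translates of $\mu_{k,1}$ and $\nu_k$ converge along a further subsequence. The limits are the required $\mu$ and $\nu$.
\end{proof}

\begin{thm}\label{main}
Let $\KK$ be any class of probability measures, and let $K$ be a convex body with $U_K\in\bKK$. Let $L$ be a summand of $K$ of dimension $n\ge2$. Then $U_L\in\KK^*$, provided that one of the following holds.
\begin{enumerate}
\item[(a)] $L$ is symmetric and curved.
\item[(b)] $L$ is symmetric, and $\KK^*$ contains no singular measure on $\R^n$ whose support is compact and not contained in a hyperplane.
\item[(c)] Every compactly supported member of $\KK^*$ is tame or is supported on a line.
\end{enumerate}
If all compactly supported members of $\KK^*$ are tame, the conclusion also holds for $n=1$.
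\end{thm}

\begin{proof}
The measure $U_L$ is a linear image of $U_K$, so it lies in $\bKK$. Regard $L$ as a body in $\R^n$. By Proposition \ref{extract}, $U_L=\mu*\nu$ with $\mu\in\KK^*$ non--trivial and $\nu\in\bKK$. It suffices to show that $\nu$ is trivial. In case (a) this is Proposition \ref{curved}.

In case (b), suppose that $\nu$ is non--trivial. Then it has a non--trivial factor $\mu'\in\KK^*$. Since $L$ is irreducible, Proposition \ref{degenerate} gives $E(\mu)=E(\mu')=\R^n$. So neither $\mu$ nor $\mu'$ is singular, and consequently $\mu\otimes\nu$ is not singular. But by Proposition \ref{symm}, after centring, $\mu\otimes\nu$ is concentrated on the Lebesgue null set $\{(x,y):x=f(x+y)\}$. This is a contradiction.

In case (c), Lemma \ref{line} shows that every non--trivial factor of $U_L$ belonging to $\KK^*$ is tame. Under the assumption of the last sentence of the theorem, this is also true for $n=1$. Apply Proposition \ref{extract} repeatedly, for as long as the remainder is non--trivial. We obtain
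$$U_L=\mu_1*\dots*\mu_k*\nu_k,\qquad \mu_1=\mu,$$
with tame non--trivial $\mu_j$. If $E(\mu_1),\dots,E(\mu_{k-1})$ are linearly independent, then $\mu_1*\dots*\mu_{k-1}$ is a product measure, hence tame. By Lemma \ref{tame}, $E(\mu_k)$ is then independent of the previous spaces. So the process stops after at most $n$ steps, with $\nu_k$ trivial. This exhibits $L$ as a direct sum of $k$ convex sets of positive dimension. Since $L$ is irreducible, $k=1$.
\end{proof}

\subsection{Applications and discussion}\label{appl}

We start with generators of bounded dimension. The corresponding corollary in \cite{W} treats $d=1$ and log--concave measures.

\begin{cor}\label{dim}
Let $\KK$ be the class of all probability measures on $\R^d$. For a symmetric convex body $K$, we have $U_K\in\bKK$ if and only if $K$ is a direct sum of bodies of dimension at most $d$. For $d=1$ symmetry is not needed, so the bodies obtained are exactly the parallelotopes.
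\end{cor}

\begin{proof}
By compactness of the Grassmannian, every member of $\KK^*$ is supported on an affine subspace of dimension at most $d$. Summands of a symmetric body are symmetric. If a summand $L$ had dimension $n>d$, then condition (b) would hold vacuously, and $U_L\in\KK^*$, which is absurd. For $d=1$ use (c) instead. The converse is clear.
\end{proof}

A measure is \emph{convex} if $\mu(tS+(1-t)T)\ge\min(\mu(S),\mu(T))$ for all compact sets $S,T$ and all $t\in(0,1)$. This includes the $s$--concave measures for every $s$, and in particular the log--concave ones.

\begin{cor}\label{convex}
If $\KK$ consists of convex measures, then $U_K\in\bKK$ if and only if $U_K$ is, in suitable linear coordinates, a product of members of $\KK^*$. If all one--dimensional probability measures are added to $\KK$, the only new summands are intervals.
\end{cor}

\begin{proof}
Borell \cite{B1,B2} proved that convexity is preserved by affine maps and weak limits. He also proved that a convex measure whose affine hull has dimension $k\ge1$ has there a density $V^{-k}$ with $V$ convex.

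Such a density is bounded. Indeed, let $V\le M$ on a ball $D$, and let $V\le\eps$ at some point. Then $|\{V\le\eps+tM\}|\ge t^k|D|$ for $0<t<1$. So $\int V^{-k}\ge c\log(1/\eps)$ for small $\eps$, with $c>0$ independent of $\eps$, and $\eps$ cannot be arbitrarily small. Hence convex measures are tame, and both assertions follow from Theorem \ref{main}.
\end{proof}

For log--concave $\KK$ the first assertion is the main theorem of \cite{W}. We can now answer the question with which that paper ends.

\begin{cor}
Let $1<p<\infty$, and let $\KK$ consist of the uniform measures on the balls $B_p^N$, $N\ge1$. Then $U_K\in\bKK$ if and only if $K$ is an affine image of a product of such balls, under an invertible map.
\end{cor}

\begin{proof}
Only necessity needs proof. Intervals are copies of $B_p^1$, so let $L$ be a summand of $K$ of dimension $n\ge2$. By Corollary \ref{convex} and its proof, $U_L$ is the limit of the laws of $M_kV_k+a_k$, where $V_k$ is uniform on $B_p^{N_k}$ and $M_k$ is linear. Since $V_k$ is symmetric, the $a_k$ are bounded and the $M_kV_k$ are tight.

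Suppose that $N_k=N$ along a subsequence. Then the $M_k$ are bounded along it, and $U_L$ is an affine image of $U_{B_p^N}$. If $N>n$, the density of this image is proportional to the volume of the fibres. By strict convexity that volume tends to zero at $\partial L$, which is impossible. So $N=n$, and $L$ is an affine copy of $B_p^n$.

Otherwise $N_k\to\infty$. Let $g_i$ be independent with the law $\gamma_p$ whose density is proportional to $e^{-|t|^p}$, and let $W$ be an independent standard exponential variable. By \cite{BGMN} we may take
$$V_k=\frac{(g_1,\dots,g_{N_k})}{\big(\sum_{i\le N_k}|g_i|^p+W\big)^{1/p}} .$$
By the law of large numbers, the denominator divided by $(N_k/p)^{1/p}$ tends to $1$ in probability. So $U_L$ is a limit of affine images of powers of the one--dimensional measure $\gamma_p$. This contradicts Corollary \ref{dim}.
\end{proof}

The restriction $n\ge2$ in Theorem \ref{main} is necessary, as the binary expansion shows. We believe that it is the only restriction needed. This would follow from the conjecture that \emph{the uniform measure on an irreducible convex body of dimension at least two is never a convolution of two non--trivial probability measures}. We have not proved this conjecture.

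It does hold for most symmetric bodies in the sense of Baire category. Indeed, the bodies admitting a factorization into centred factors with $\E|X|^2,\E|Y|^2\ge1/m$ form a closed set, and by Proposition \ref{curved} this set contains no symmetric body with $C^2$ boundary. A symmetric counterexample would need a singular surface area measure, as polytopes have. Its two factors would be symmetric and full--dimensional, at least one of them would be singular, and each of $X,Y$ would be a function of $X+Y$. For bodies without a centre of symmetry we have only case (c). There even the analogue of the identity $X=f(Z)$ is unknown to us; it is a continuous form of the unfair $0$--$1$ polynomial conjecture.

\end{document}
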